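\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Ver}{{\rm Ver}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\YD}{{\rm YD}}
\newcommand{\B}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\begin{document}
\title[Dimensions of finite tensor categories]
{On the dimensions of finite tensor categories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

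\begin{abstract}
We study the finite tensor categories in characteristic $p>0$ whose simple
objects generate a given tensor category. First, we show that their Cartan
matrices form finitely many families, and that their Frobenius-Perron
dimensions are, up to finitely many factors, products of universal numbers
attached to the higher Verlinde categories. In particular, a finite
dimensional Hopf algebra with a given Hopf coradical has dimension $m2^ap^b$
with $m$ bounded. Second, we obtain such a bound for all pointed finite tensor
categories, in characteristic $p$ or over $\C$, whose group has a normal
$p$-subgroup of given index. We also show that if $p\ge5$ and $\ell$ is an odd
prime, then a pointed finite tensor category in characteristic $p$ with
$\ell$ simple objects has dimension $\ell^Np^a$, $N=1,2,3,4,5$ or $7$.
\end{abstract}
\maketitle

\section{Introduction}

Radically graded complex quasi-Hopf algebras with radical of prime
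codimension $\ell$ were classified by Etingof and Gelaki \cite{eg1,g,eg2}.
Their lists show that the simple objects of a finite tensor category can put
severe restrictions on its size. If there are exactly $\ell>2$ simple objects,
all invertible, then the Frobenius-Perron dimension is at most $\ell^7$. For
$\ell=2$ the dimension is unbounded, but the only infinite family comes from
exterior algebras. Related finiteness results for complex pointed Hopf
algebras go back to \cite{as,gr}.

In characteristic $p>0$ one cannot hope for such lists, since the categories
with one simple object already include the representation categories of all
finite $p$-groups. The usual tools also break down. Generation in degree one
fails (see \cite{x}), and the relevant Yetter-Drinfeld modules need not be
semisimple. The results in this area mostly concern small dimensions or
special braidings, e.g., \cite{clw,hw,aah}. One may still ask which dimensions
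and Cartan matrices are compatible with given simple objects.

Let $\cE$ be a finite tensor category, and let $\cN(\cE)$ be the class of
finite tensor categories $\cC$ having $\cE$ as a tensor subcategory which
contains all the simple objects of $\cC$. Every $\cC$ lies in such a class,
with $\cE$ generated by the simple objects. For comodules over a Hopf algebra,
this $\cE$ corresponds to the Hopf coradical of \cite{ac}, i.e., to the
subalgebra generated by the coradical.

Our aim is to answer the above question, up to a finite amount of data, for
every $\cE$ and every $p$. We assume neither integrality, nor the Chevalley
property, nor generation in degree one.

The paper is organized as follows. In Section 2 we reduce the question to
Nichols algebras of semisimple objects, and recall reflections and the higher
Verlinde categories $\Ver_{p^n}$.

In Section 3 we show that the Cartan matrices of the categories in $\cN(\cE)$
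form finitely many families, and that the growth within each family comes from
a {\em symmetric} tensor category. This has the following consequences.

(a) The dimension of $\cC\in\cN(\cE)$ is, up to a factor from a finite set, a
product of dimensions of Nichols algebras of simple objects of the categories
$\Ver_{p^n}$.

(b) If $\cE$ is integral, this dimension is $m2^ap^b$ with $m$ bounded. For
instance, this holds for all finite dimensional pointed Hopf algebras with a
given group of grouplike elements.

In Section 4 we treat pointed categories. We show that the bound in (b)
depends only on $p$ and on the index of a normal $p$-subgroup in the group of
invertible objects, and that in this form it also holds over $\C$. We then
prove the analog of \cite{eg2}, Corollary 3.3, in characteristic $p\ge5$.

These results fall short of a classification, as they describe numerical
invariants and not the categories themselves. Also, the finite list in
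Section 3 is not found effectively, and we do not prove that the bounds depend
only on the Grothendieck ring of $\cE$.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
Subsections 2.1--2.3 apply verbatim over $\C$. Our reference for tensor
categories is \cite{egno}. We write $\cZ(\cE)$ for the center of $\cE$, $[X]$
for the class of $X$ in the Grothendieck ring, and $P_\cE(X)$ for the
projective cover of $X$ in $\cE$. Objects $X,Y$ of a braided category {\em
centralize} each other if $c_{Y,X}c_{X,Y}={\rm id}$.

\subsection{} Let $\cD$ be a braided finite tensor category. The Nichols
algebra $\B(V)$ of $V\in\cD$ is the unique connected $\Z_+$-graded Hopf
algebra in the ind-completion of $\cD$ which is generated by its degree one
part $V$ and whose primitive part is $V$. It is called {\em finite} if it lies
in $\cD$. If $U\subset V$ then $\B(U)\subset\B(V)$. If $U$ and $V$ centralize
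each other then $\B(U\oplus V)=\B(U)\ot\B(V)$. The dual of a finite $\B(U)$ is
$\B(U^*)$.

The next lemma replaces generation in degree one. It rests on the familiar
device of alternating the augmentation and coradical filtrations.

\begin{lemma}\label{deg}
Let $R$ be a connected graded Hopf algebra in $\cD$. Then there is a
semisimple $V\in\cD$ such that $\B(V)$ is finite and $[\B(V)]=[R]$.
\end{lemma}

\begin{proof}
Consider the connected graded Hopf algebras $Q$ in $\cD$ which are generated
in degree one and satisfy $[Q]=[R]$. One of them is the associated graded of
$R$ for the powers of its augmentation ideal. Choose $Q$ so that $V:=Q[1]$ has
maximal length.

The socle filtration of $V$ induces a Hopf algebra filtration on the tensor
algebra $T(V)$, and hence on its quotient $Q$. The associated graded of $Q$ is
generated by its degree one part $\gr V$. So we may assume that $V$ is
semisimple.

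Suppose that the primitive part $V'$ of $Q$ is larger than $V$. Let $Q'$ be
the associated graded of $Q$ for the coradical filtration, so that $Q'[1]=V'$.
Let $Q''$ be the associated graded of $Q'$ for the powers of its augmentation
ideal $J$. Then $Q''$ is generated by $Q''[1]=J/J^2$, which contains $V'$.
This contradicts the choice of $Q$. Thus $Q=\B(V)$.
\end{proof}

\subsection{} The following is the categorical form of passing to the
associated graded quasi-Hopf algebra \cite{eg1} and writing it as a
bosonization.

\begin{proposition}\label{red}
For every $\cC\in\cN(\cE)$ there is a semisimple $V\in\cZ(\cE)$ such that
$R:=\B(V)$ is finite and
\begin{equation}\label{cartan}
[P_\cC(X)]=[R][P_\cE(X)]\quad\text{for all simple }X.
\end{equation}
In particular, $\FP(\cC)=\FP(R)\FP(\cE)$. Conversely, for every connected
graded Hopf algebra $R$ in $\cZ(\cE)$ there is $\cC\in\cN(\cE)$ satisfying
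\eqref{cartan}.
\end{proposition}

\begin{proof}
For the converse, let $\cC$ be the category of $R$-modules in $\cE$. The
augmentation ideal of $R$ is nilpotent, so the simple objects of $\cC$ are
those of $\cE$, and $P_\cC(X)=R\ot P_\cE(X)$.

Now let $\cC\in\cN(\cE)$ be the category of modules over a finite dimensional
algebra $A$. Then $\cE$ consists of the modules over $A_0:=A/I$, for a
nilpotent ideal $I$. The tensor product of $\cC$ is given by an
$(A,A^{\ot2})$-bimodule $T$, which is projective as a right module. Filter $A$
by the powers of $I$, and $T$ by the submodules $TI_2^j$, where
$I_2:=I\ot A+A\ot I$. Since $\cE$ is closed under tensor products, we have
$IT\subset TI_2$, and $T_0:=T/TI_2$ gives the tensor product of $\cE$. So
$\gr T$ is a $(\gr A,(\gr A)^{\ot2})$-bimodule, and by projectivity
\begin{equation}\label{grT}
\gr T=T_0\ot_{A_0^{\ot2}}(\gr A)^{\ot2}.
\end{equation}

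The associativity constraint of $\cC$ is an isomorphism of bimodules
$$T\ot_{A^{\ot2}}(T\ot A)\to T\ot_{A^{\ot2}}(A\ot T).$$
On both sides the tensor product filtration is the adic filtration for the
right action of $A^{\ot3}$, so the isomorphism is filtered. Moreover, $\gr$
commutes with these tensor products, as $T$ is a filtered direct summand of a
free right module. The same applies to the unit constraints and to the
coherence axioms. Thus $\gr T$ makes the category $\cC'$ of $\gr A$-modules a
monoidal category with biexact tensor product. It contains $\cE$ as a monoidal
subcategory, and all its simple objects lie in $\cE$.

The category $\cC'$ is rigid. Indeed, let $P\in\cC'$ be projective. Then
$P\ot X$ is projective for simple $X$, since $X$ is rigid, and hence for all
$X$. So $P\ot-$ takes short exact sequences to split ones. Therefore the
internal Hom, defined by
${\rm Hom}(Z,\underline{\rm Hom}(X,Y))={\rm Hom}(Z\ot X,Y)$, is biexact. The
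canonical map $Y\ot\underline{\rm Hom}(X,\one)\to\underline{\rm Hom}(X,Y)$ is
invertible for simple $X$, hence for all $X$ by the five lemma. This gives
duals on one side, and the other side is similar.

By \eqref{grT}, restriction to $A_0\subset\gr A$ is a tensor functor
$\cC'\to\cE$, and it is the identity on $\cE$. So its monad
$\gr A\ot_{A_0}-$ is an augmented Hopf monad on $\cE$. By \cite{blv},
Section 5, every such monad has the form $R\ot-$ for a Hopf algebra $R$ in
$\cZ(\cE)$. Here $R=\gr A\ot_{A_0}\one$ is graded and connected. Since
$\gr P_\cC(X)=\gr A\ot_{A_0}P_\cE(X)$, we get \eqref{cartan}. It remains to
apply Lemma \ref{deg} to $R$.
\end{proof}

\subsection{} We recall reflections of Nichols algebras, which are due to
Heckenberger \cite{h} and to Andruskiewitsch, Heckenberger and Schneider
\cite{ahs,hs}. For general braided categories see also \cite{bls,l}. We
include proofs of the two statements that we need.

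Let $U\in\cD$ be such that $P:=\B(U)$ is finite. The Yetter-Drinfeld modules
over $P$ in $\cD$ form a braided finite tensor category $\YD(P)$. We use two
general facts.

(A) Bosonization $K\mapsto K\#P$ and passing to coinvariants are mutually
inverse correspondences between Hopf algebras in $\YD(P)$ and Hopf algebras
with a split projection onto $P$. As an object, $K\#P=K\ot P$ \cite{b}.

(B) There is a braided equivalence $\Omega:\YD(P)\to\YD(P^*)$ which preserves
underlying objects \cite{bls}.

Both facts also apply to graded objects of $\cD$, if $U^*$ is given the degree
opposite to that of $U$.

\begin{lemma}\label{L}
For $V\in\cD$ there is a unique graded object $L(V)=\oplus_{j\ge0}L(V)[j]$ of
$\YD(P)$ which is generated over $P$ by $L(V)[0]=V$, and whose coinvariant
part is $V$. It has the following properties.

(i) $\B(U\oplus V)=\B(L(V))\#P$.

(ii) $L(V)=V$ if and only if $U$ and $V$ centralize each other.

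(iii) $L(V\oplus V')=L(V)\oplus L(V')$, and $L(V)$ is simple if $V$ is.
\end{lemma}

\begin{proof}
Write $\B(U\oplus V)=K\#P$, and let $L$ be the part of $K$ of degree one in
$V$. The part of $\B(U\oplus V)$ of this degree is $PVP$, so
$L={\rm ad}(P)V$. The coinvariant part of $L$ is primitive in
$\B(U\oplus V)$, so it equals $V$. This proves existence.

Let $L$ be any object as in the statement. Then $\B(L)\#P$ is bigraded, and is
generated by $U$ and $V$. A bihomogeneous primitive subobject of degree zero
in $V$ lies in $P$, hence in $U$. One of positive degree in $V$ is killed by
the projection to $P$. So it lies in $\B(L)$, is primitive there, and is
coinvariant. Hence it lies in $V$. This proves (i) and uniqueness.

The degree two part of a Nichols algebra is the image of $1+c$, so $L(V)[1]$
is isomorphic to the image of $(1+c)(1-c)=1-c^2$ on $U\ot V$. This gives (ii).
Additivity follows from uniqueness. Finally, $P$ is connected, so a nonzero
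subobject of $L(V)$ has nonzero coinvariant part. If $V$ is simple, such a
subobject contains $V$, and so equals $L(V)$.
\end{proof}

\begin{lemma}\label{refl}
Let $Y\in\cD$ be simple, let $d$ be the top degree of $L(Y)$, and let
$Y':=L(Y)[d]$. Then $Y'$ is simple, and $\Omega(L(Y))$, with its grading
reversed, is the object $L(Y')$ over $P^*=\B(U^*)$.
\end{lemma}

\begin{proof}
The action of $P^*$ on $\Omega(L(Y))$ lowers degrees and the coaction raises
them, so $Y'$ is coinvariant. If $M\ne0$ is any homogeneous coinvariant
subobject, then $P^*M$ is a Yetter-Drinfeld submodule with top component $M$.
As $\Omega(L(Y))$ is simple, it equals $P^*M$, and $M=Y'$.
\end{proof}

\subsection{} The higher Verlinde categories $\Ver_{p^n}$ are finite symmetric
tensor categories over $k$, constructed in \cite{beo,c}. By the formula for
Frobenius-Perron dimensions in \cite{beo}, the only simple objects of
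$\Ver_{p^n}$ of integer dimension are $\one$ and, for $p>2$, the odd line
$\Pi$. Their Nichols algebras are $k[x]/(x^p)$ and $\one\oplus\Pi$, of
dimensions $p$ and $2$.

We will use the finite case of the Benson-Etingof-Ostrik conjecture, which was
proved recently.

\begin{theorem}\cite{o,cf}\label{BEO}
Every finite symmetric tensor category over $k$ admits a symmetric tensor
functor to $\Ver_{p^n}$ for some $n$.
\end{theorem}

Let $\Lambda_p$ be the multiplicative monoid generated by the numbers
$\FP(\B(L))$, where $L$ is a simple object of some $\Ver_{p^n}$ with finite
Nichols algebra.

\section{Finite tensor categories with given simple objects}

\subsection{The main result} Let $\cE$ be any finite tensor category over $k$.

\begin{theorem}\label{main}
There is a finite list of tuples $(M;N_1,\dots,N_r)$ of objects of $\cE$ with
the following properties.

(i) For every $\cC\in\cN(\cE)$ there are a tuple in the list and
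$a_1,\dots,a_r\in\Z_+$ such that
$$[P_\cC(X)]=[M][N_1]^{a_1}\cdots[N_r]^{a_r}[P_\cE(X)]
\quad\text{for all simple }X.$$

(ii) Every choice of a tuple and of exponents $a_i$ is realized by some
$\cC\in\cN(\cE)$.

(iii) The numbers $\FP(N_i)$ lie in $\Lambda_p$. If $\cE$ is integral, they
have the form $2^ap^b$.
\end{theorem}

The proof is given in the next subsection. We first record what the theorem
says about dimensions.

\begin{corollary}\label{dim}
There is a finite set $F\subset\mathbb R$ such that $\FP(\cC)\in F\Lambda_p$
for all $\cC\in\cN(\cE)$. If $\cE$ is integral then $\FP(\cC)=m2^ap^b$, where
$m$ is an integer bounded in terms of $\cE$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(i), $\FP(\cC)=\FP(\cE)\FP(M)\prod_i\FP(N_i)^{a_i}$. Now
apply Theorem \ref{main}(iii).
\end{proof}

\begin{corollary}\label{hopf}
Let $H_0$ be a finite dimensional quasi-Hopf algebra over $k$. There is a
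constant $c(H_0)$ such that $\dim H=m2^ap^b$, with $m\le c(H_0)$, for every
finite dimensional $H$ of either of the following kinds.

(a) A quasi-Hopf algebra with a nilpotent quasi-Hopf ideal $I$ such that
$H/I=H_0$.

(b) A Hopf algebra having $H_0$ as a Hopf subalgebra which contains the
coradical.
\end{corollary}

\begin{proof}
Apply Corollary \ref{dim} to modules in case (a), and to comodules in case
(b).
\end{proof}

\begin{remark}
Neither of the primes $2$ and $p$ can be omitted, as is shown by the Nichols
Hopf algebras of dimension $2^n$ (for $p>2$) and by group algebras of
$p$-groups. Without integrality there are further unbounded families. Let
$p=5$, and let $L\in\Ver_5$ be the simple object with $L\ot L=\one\oplus L$.
Then $\B(L)=\one\oplus L\oplus\one$, and the modules over $\B(L^{\oplus a})$
in $\Ver_5$ form a category of dimension
$\bigl(\frac{5+\sqrt5}2\bigr)^a\FP(\Ver_5)$.
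\end{remark}

\subsection{Proof of Theorem \ref{main}} The source of symmetry is the
following statement, which says that high multiplicity forces trivial
monodromy. In the language of \cite{hs}, it is obtained by folding a rank four
Cartan graph.

\begin{proposition}\label{sym}
Let $X,Y$ be simple objects of a braided finite tensor category, possibly
isomorphic. If $\B(X^{\oplus2}\oplus Y^{\oplus2})$ is finite, then $X$ and $Y$
centralize each other.
\end{proposition}

\begin{proof}
Call a pair $(X,Y)$ {\em bad} if it is a counterexample. Suppose that $(X,Y)$
is bad, and apply Subsection 2.3 to $U:=X\oplus X$. We get
$$A:=\B(X^{\oplus2}\oplus Y^{\oplus2})=K\#P,\qquad K=\B(L(Y)^{\oplus2}).$$
Let $d$ and $Y'$ be as in Lemma \ref{refl}. By Lemma \ref{L}(ii), $d\ge1$.

We claim that $d\ge2$. The subobject $L(Y)\subset\B(X\oplus X\oplus Y)$ is
bigraded by the degrees in the two copies of $X$, and it is preserved by the
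automorphism which exchanges these copies. Its top component $Y'$ is simple,
so it has a single bidegree $(d_1,d_2)$. By symmetry $d_1=d_2$, so $d$ is
even.

By Lemmas \ref{L}(i) and \ref{refl},
$$A':=\Omega(K)\#P^*=\B\bigl((Y')^{\oplus2}\oplus(X^*)^{\oplus2}\bigr),$$
and this algebra is finite. The object $L(Y')$ over $P^*$ has top degree
$d>0$, so $Y'$ does not centralize $X^*$. Thus the pair $(Y',X^*)$ is again
bad.

Now iterate, keeping track of degrees. Set $\beta_1:=(1,0)$ and
$\beta_0:=(0,-1)$, and grade $A_1:=A$ by $\Z^2$, with $X$ in degree $\beta_1$
and $Y$ in degree $-\beta_0$. We obtain bad pairs $(X_i,Y_i)$, $i\ge1$, of
degrees $(\beta_i,-\beta_{i-1})$, and $\Z^2$-graded algebras $A_i$, where
$$\beta_{i+1}=d_i\beta_i-\beta_{i-1},\qquad d_i\ge2.$$
By induction, the first coordinates $b_i$ of the $\beta_i$ satisfy
$b_{i+1}-b_i\ge b_i-b_{i-1}\ge1$. So the $\beta_i$ are pairwise distinct.

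Let $S_i\subset\Z^2$ be the finite set of degrees occurring in $A_i$. As
graded objects, $A_i=K_i\ot P_i$ and $A_{i+1}=K_i\ot P_i^*$. The degrees
occurring in $P_i$ are $0,\beta_i,\dots,n\beta_i$ for some $n$, and those
occurring in $P_i^*$ are their negatives. Hence $S_{i+1}=S_i-n\beta_i$, and
every $S_i$ is a translate of $S_1$. Since $0,\beta_i\in S_i$, all the
$\beta_i$ lie in the finite set $S_1-S_1$. This is a contradiction.
\end{proof}

Let $X_1,\dots,X_s$ be the simple objects of $\cD:=\cZ(\cE)$. Let
$\Sigma\subset\Z_+^s$ be the set of $v$ such that $\B(V_v)$ is finite, where
$V_v:=\oplus_iX_i^{\oplus v_i}$. If $v\in\Sigma$ and $u\le v$ coordinatewise,
then $u\in\Sigma$. By Dickson's lemma, the complement of $\Sigma$ has finitely
many minimal elements. Let $t\ge1$ be an upper bound for their coordinates.

Let $v\in\Sigma$, and set
$$J:=\{i\mid v_i\ge t\},\qquad U:=\oplus_{i\notin J}X_i^{\oplus v_i},\qquad
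P:=\B(U).$$
There are only finitely many possibilities for the pair $(U,J)$. Moreover,
every $v'\in\Z_+^s$ which agrees with $v$ outside $J$ lies in $\Sigma$.
Indeed, otherwise $v'\ge u$ for a minimal element $u$ of the complement. Since
$u_i\le t\le v_i$ for $i\in J$, we would get $v\ge u$, which is impossible.

Consider the simple objects $L_i:=L(X_i)$, $i\in J$, of $\YD(P)$. By Lemma
\ref{L}, for all $a_i\in\Z_+$,
\begin{equation}\label{split}
\B\Bigl(U\oplus\bigoplus_{i\in J}X_i^{\oplus a_i}\Bigr)
=\B\Bigl(\bigoplus_{i\in J}L_i^{\oplus a_i}\Bigr)\#P,
\end{equation}
and we have just seen that the left side is finite. In particular,
$\B(L_i^{\oplus2}\oplus L_j^{\oplus2})$ is finite for all $i,j\in J$,
including $i=j$. We now apply Proposition \ref{sym} in the category $\YD(P)$,
rather than in $\cD$. It shows that $L_i$ and $L_j$ centralize each other. So
the $L_i$ generate a finite {\em symmetric} tensor subcategory
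$\mathcal S\subset\YD(P)$.

Attach to $(U,J)$ the tuple formed by the underlying objects in $\cE$ of
$M:=P$ and $N_i:=\B(L_i)$, $i\in J$. Their classes are central in the
Grothendieck ring. Since $\mathcal S$ is symmetric, the class of the algebra
\eqref{split} is $[M]\prod_{i\in J}[N_i]^{a_i}$. So (i) and (ii) follow from
Proposition \ref{red}.

It remains to prove (iii). By Theorem \ref{BEO} there is a symmetric tensor
functor $\Phi:\mathcal S\to\Ver_{p^n}$. Then $\Phi(N_i)$ is a connected graded
Hopf algebra in $\Ver_{p^n}$. By Lemma \ref{deg}, there are simple objects
$W_1,\dots,W_e$ of $\Ver_{p^n}$ such that
$$[\Phi(N_i)]=[\B(W_1\oplus\dots\oplus W_e)]=[\B(W_1)]\cdots[\B(W_e)].$$
Tensor functors preserve Frobenius-Perron dimensions, so
$\FP(N_i)\in\Lambda_p$.

Suppose that $\cE$ is integral. Then the dimensions of the composition factors
of $\Phi(N_i)$ add up to an integer. Each of them is an algebraic integer, at
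least as large as the absolute values of its Galois conjugates, so each of
them is an integer. Hence every $W_j$ is $\one$ or $\Pi$, and $\FP(N_i)$ has
the form $2^ap^b$. Theorem \ref{main} is proved.

\section{Pointed finite tensor categories}

A finite tensor category $\cC$ is {\em pointed} if its simple objects are
invertible. They then form a group $G$, and $\cC\in\cN(\Vect_G^\omega)$ for a
$3$-cocycle $\omega$. This covers modules over basic quasi-Hopf algebras and
comodules over pointed Hopf algebras.

\subsection{} For pointed categories the bound of Corollary \ref{dim} is
uniform over infinite families of groups, and in this form it passes to
characteristic zero. The idea of studying complex Nichols algebras by reducing
them modulo a prime $p$ and degenerating along a normal $p$-subgroup is due to
Heckenberger, Meir and Vendramin \cite{hmv}.

\begin{theorem}\label{normal}
For every prime $p$ and every $n\ge1$ there is a constant $c(n,p)$ with the
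following property. Let $\cC$ be a pointed finite tensor category over $k$ or
over $\C$, whose group $G$ has a normal $p$-subgroup $Q$ of index $n$. Then
$\FP(\cC)=m2^ap^b$ with $m\le c(n,p)$.
\end{theorem}

\begin{proof}
By Proposition \ref{red}, $\FP(\cC)=|G|\dim R$, where $R=\B(V)$ and
$V\in\cZ(\Vect_G^\omega)$ is semisimple. We may assume that $\omega$ takes
values in roots of unity. Then $V$ is defined over the algebraic closure of
the prime field.

Suppose that $\cC$ is complex, and let $O\subset\overline{\mathbb Q}$ be a
valuation ring with residue field $\overline{\mathbb F}_p$. The object $V$ is
a module over the twisted double of $G$, which is defined over $O$, so it has
an invariant lattice $V_O$. The image of $T(V_O)$ in $R$ is a lattice. It is a
Hopf subalgebra, since it is generated by primitive elements. Its reduction is
a connected graded Hopf algebra of the same dimension as $R$.

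So in both cases $\FP(\cC)=|G|\dim R$ for a connected graded Hopf algebra $R$
in a category $\cZ(\Vect_G^\omega)$ over $\overline{\mathbb F}_p$, and we may
take $k=\overline{\mathbb F}_p$.

We have $H^i(Q,k^\times)=0$ for $i>0$. So we may assume that $\omega|_Q=1$,
and then $k[Q]$ is an exact algebra in $\Vect_G^\omega$. Its bimodules form a
finite tensor category $\cE_1$ with $\FP(\cE_1)=|G|$ and
$\cZ(\cE_1)\cong\cZ(\Vect_G^\omega)$ (\cite{egno}, Section 7.16). The group
$Q\times Q$ acts transitively on each coset $gQ$, with stabilizer isomorphic
to $Q$. Hence the bimodules supported on $gQ$ form a category equivalent to
that of modules over a twisted group algebra of $Q$. This algebra is
isomorphic to $k[Q]$, so it is local. Thus each coset supports exactly one
simple bimodule, which has dimension $|Q|$ and is therefore invertible. In
other words, $\cE_1$ is pointed with group $G/Q$.

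The category of $R$-modules in $\cE_1$ is then also pointed with group $G/Q$,
and its dimension is $|G|\dim R=\FP(\cC)$. There are finitely many pointed
fusion categories of dimension $n$ over $k$, so the result follows from
Corollary \ref{dim}.
\end{proof}

\subsection{} For cyclic groups of odd order the dimensions can be determined
exactly. This subsection does not use Theorem \ref{BEO}.

\begin{theorem}\label{cyclic}
Let $p\ge5$, and let $n$ be odd and prime to $p$. The dimensions of the
pointed finite tensor categories over $k$ with group $\Z_n$ are exactly the
numbers $Dp^a$, where $a\ge0$ and $D$ is the dimension of such a category over
$\C$.
\end{theorem}

We need the theory of diagonal braidings $(q_{ij})$, which holds over any
field (\cite{h}; \cite{hs}, Chapters 14 and 15). The diagram of $(q_{ij})$ has
vertices labeled by $q_{ii}$, and an edge labeled by $r_{ij}:=q_{ij}q_{ji}$
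whenever $i\ne j$ and $r_{ij}\ne1$. Let $d_{ij}$ be the least $d\ge0$ such
that
$$(1+q_{ii}+\dots+q_{ii}^d)(q_{ii}^dr_{ij}-1)=0.$$
The reflection at $i$ evaluates the bicharacter $(q_{ij})$ on the new basis
$-\alpha_i$, $\alpha_j+d_{ij}\alpha_i$ ($j\ne i$). It preserves the connected
components of the diagram and the dimension of the Nichols algebra. The
vectors occurring in the bases obtained by iterated reflections are called
roots. The Nichols algebra is finite dimensional if and only if there are
finitely many roots and the rank one Nichols algebra of each root is finite
dimensional. Its dimension is then the product of these rank one dimensions
over the positive roots. A root whose label is a root of unity $q\ne1$
contributes the order of $q$. A root with label $1$ contributes $p$ over $k$,
and $\infty$ over $\C$.

The next lemma can also be extracted from the classification in \cite{hw}. We
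give a direct proof, using the contraction of sequences from \cite{ch}.

\begin{lemma}\label{one}
Let $p\ge5$, and let $V$ be a braided vector space of diagonal type over $k$,
such that all $q_{ij}$ have odd order and $\dim\B(V)<\infty$. Then every
vertex with label $1$ is isolated.
\end{lemma}

\begin{proof}
We may assume that $V$ is connected of rank two, and must show that no label
$q_{ii}$ is $1$. Alternating the two reflections gives roots $\beta_i$,
$i\in\Z$, with
$$\beta_{i-1}+\beta_{i+1}=d_i\beta_i,\qquad d_i\ge1.$$
Any two consecutive $d_i$ are the numbers $d_{12},d_{21}$ of a reflected
diagram, in some order.

If $d_i=1$, then deleting $\beta_i$ gives a recursion of the same form, with
$d_{i-1}$ and $d_{i+1}$ lowered by one. If every $d_i=1$ had both neighbors
$\ge4$, then deleting all these $\beta_i$ would leave a recursion with all
coefficients $\ge2$. As in Proposition \ref{sym}, there would be infinitely
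many roots. So, up to numbering, some reflected diagram has $d_{12}=1$ and
$d:=d_{21}\le3$. It suffices to show that no diagram obtained from this one by
reflections has a vertex with label $1$.

In a connected diagram, $q_{ii}=1$ implies $d_{ij}=p-1\ge4$. So
$q_{11},q_{22}\ne1$. Since $q:=q_{11}$ has odd order, $d_{12}=1$ means that
$r_{12}=q^{-1}$. Note that if $q_{ii}^{d_{ij}}r_{ij}=1$, then the reflection
at $i$ does not change the diagram. So we are done if $q_{22}^d=q$.

Otherwise $q_{22}$ has order $d+1\le4$. So it is a primitive cube root of
unity $\zeta$, $d=2$, and $q\notin\langle\zeta\rangle$. The diagram
$(q,q^{-1},\zeta)$ is fixed by the first reflection, and the second one sends
it to $(\zeta q^{-1},\zeta^{-1}q,\zeta)$. This diagram has the same form, and
$\zeta q^{-1}\notin\langle\zeta\rangle$. So the label $1$ never occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
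Identify the roots of unity of order prime to $p$ in $k$ and in $\C$. This
identifies the classes $\omega$ on $\Z_n$ over the two fields. Since $\Z_n$ is
cyclic, $\cZ(\Vect_{\Z_n}^\omega)$ is a pointed fusion category, given over
both fields by the same quadratic form on the same abelian group of order
$n^2$. As this order is odd, the associator can be taken trivial and the
braiding is a bicharacter. So the semisimple objects $V$ over $k$ correspond
to the objects $V_\C$ over $\C$, and they are of diagonal type with $q_{ij}$
of odd order. By Proposition \ref{red}, we must compare the finite values of
$\dim\B(V)$ and $\dim\B(V_\C)$.

If $q_{ii}\ne1$, then $d_{ij}$ is the same over both fields. Therefore, if no
root has label $1$ over one of the fields, then the roots and their labels are
the same over both, and $\dim\B(V)=\dim\B(V_\C)$.

This applies whenever $\dim\B(V_\C)<\infty$. In that case
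$\dim\B(V\oplus\one^{\oplus a})=p^a\dim\B(V_\C)$, so all the numbers $Dp^a$
occur.

Conversely, let $\dim\B(V)<\infty$. Write $V=V'\oplus V''$, where $V''$ is
spanned by the vertices with label $1$. By Lemma \ref{one} these are isolated,
so $\dim\B(V)=p^{\dim V''}\dim\B(V')$. Reflections preserve connected
components and the labels of isolated vertices. So by Lemma \ref{one} again,
no root of $V'$ has label $1$. Hence $\dim\B(V')=\dim\B(V'_\C)$.
\end{proof}

\begin{corollary}
Let $p\ge5$, and let $\ell$ be an odd prime. The dimensions of the pointed
finite tensor categories over $k$ with $\ell$ simple objects are exactly the
numbers $\ell^Np^a$, where $a\ge0$ and one of the following holds.

(a) $N=1,2$ or $3$.

(b) $N=4$ or $7$, and $\ell=3$ or $\ell\equiv1$ modulo $3$.

(c) $N=5$, and $\ell=3$ or $\ell\equiv1$ modulo $4$.
\end{corollary}

\begin{proof}
For $\ell\ne p$, combine Theorem \ref{cyclic} with \cite{eg2}, Corollary 3.3,
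which states that the dimensions over $\C$ are the numbers $\ell^N$ with $N$
as above. For $\ell=p$ the cocycle is trivial, and the simple objects of
$\cZ(\Vect_{\Z_p})$ are one dimensional with trivial braiding. So
$\dim\B(V)=p^{\dim V}$ for every semisimple $V$, and by Proposition \ref{red}
the dimensions are all the numbers $p^{a+1}$, $a\ge0$.
\end{proof}

\end{document}
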